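\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Jam}{\textsc{Jam}}

\begin{document}

\title{Universal Radio Synchronizers:\\ Almost Tight Bounds and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the wake-up problem an unknown number $k$ of stations, out of $n$, join a
shared channel at arbitrary times. They have no common clock, and one of them
must get to transmit alone. The deterministic solutions are the
\textit{universal radio synchronizers}. Their optimal worst-case delay per
station was known to lie between $\Omega(\log n)$ and
$O(\log^2 n/\log\log n)$. We prove that it is
$\log^2 n/(\log\log n)^{2+o(1)}$. Both bounds are new, and they differ by a
factor $O(\log\log\log n\cdot\log^* n)$. It follows that the lack of a global
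clock costs an almost logarithmic factor. We also obtain a faster deterministic
wake-up protocol for multi-hop radio networks, and show that it is almost
optimal among oblivious protocols, even on trees.
\end{abstract}

\section{Introduction}

Many problems of deterministic communication reduce to one question about a
binary matrix: how many rows must be read before one of a few unknown columns
stands alone? When $k$ out of $n$ stations start to contend for a channel at the
same moment, the matrix is a selective family, and the answer
$\Theta(k\log(n/k))$, for $2\le k\le n/2$, has long been known \cite{KG,CMS}.

Less is known when each station starts to read its column at the moment it wakes
up. This is the wake-up problem of G\k{a}sieniec, Pelc and Peleg \cite{GPP}. The
corresponding matrices are the radio synchronizers of Chrobak, G\k{a}sieniec and
Kowalski \cite{CGK}. Chlebus and Kowalski \cite{CK} introduced
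\textit{universal} synchronizers, which isolate one of any $k$ stations within a
delay $g(k)$, for all $k$ at once. Chlebus \textit{et al.} \cite{CGKR} obtained
$g(k)=O(k\log k\log n)$. Czumaj and Davies \cite{CD} lowered this to
$O(k\log k\log n/\log\log k)$, with transmission probabilities that they
believed to be optimal, and derived the fastest known deterministic wake-up
protocol for multi-hop networks. As far as we know, the best lower bound is still
the one for stations that start together. It has therefore been open whether the
second logarithm is a real price of asynchrony.

In this paper we show that it is, and we also find the right power of
$\log\log n$ that goes with it. Let $G(n)$ be the least $G$ such that the delay
$g(k)=Gk$ can be attained. We prove that
$G(n)=\log^2n/(\log\log n)^{2+o(1)}$. Table~\ref{table} compares our bounds with
the earlier ones.

\begin{table}[ht]
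\begin{center}
\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l||c|c|}
\hline
 & Delay per station $G(n)$ & Multi-hop wake-up time\\ \hline\hline
Old lower bound \cite{CMS} & $\Omega(\log n)$ & $\Omega(n\log n)$\\ \hline
Our lower bound &
$\Omega\!\left(\frac{\log^2n}{(\log\log n)^2\log\log\log n}\right)$ &
$\Omega\!\left(\frac{n\log^2n}{(\log\log n)^2\log\log\log n}\right)$, oblivious\\ \hline
Our upper bound &
$O\!\left(\frac{\log^2n\,\log^*n}{(\log\log n)^2}\right)$ &
$O\!\left(\frac{n\log^2n\,\log^*n}{(\log\log n)^2}\right)$\\ \hline
Old upper bound \cite{CD} &
$O\!\left(\frac{\log^2n}{\log\log n}\right)$ &
$O\!\left(\frac{n\log^2n}{\log\log n}\right)$\\ \hline
\end{tabular}
\end{center}
\caption{\textbf{Deterministic wake-up without a global clock.}}\label{table}
\end{table}

Our starting point is the work of Cicalese and Vaccaro on
\textit{superselectors} \cite{CV}. A superselector is one matrix that is a
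selector for all sizes up to a given bound. Its basic property is that the
Boolean sum of few columns covers few other columns \cite[Lemma 1]{CV}, and this
is exploited along a geometric sequence of sizes. A universal synchronizer also
serves all sizes, and it has a property of the same kind: a small set of rows
cannot cover, or even almost cover, many columns. We turn this property against
the matrix. Used along a geometric sequence of sizes, it forces nearly all
columns to be heavy, and few heavy columns, suitably shifted, jam the channel for
a long time.

Several ingredients come from elsewhere. The plan of first forcing many
transmissions and then jamming by random arrivals is used in lower bounds for
randomized wake-up and contention resolution \cite{JS,DKS,Cai}. Comparing sums
modulo $2$ is a classical device, see, e.g., \cite{AFK}. The appendix uses spread
set systems \cite{ALWZ}, a planting argument as in \cite{MNSZ}, greedy rounding
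\cite{Lov}, and Talagrand's inequality \cite{Tal}. In the upper bound we follow
\cite{CD} in trimming an instance to a minimal one and in exploiting slots with
about $\log\log k$ expected transmitters. What is new there is that a station is
silent on most time scales, and that success is guaranteed shortly \emph{after} a
crowded period ends.

We point out the limits of the results. A factor
$\log\log\log n\cdot\log^*n$ still separates the two bounds. As in
\cite{CGKR,CD}, the upper bound is an existence proof. On a single channel the
lower bound holds for all deterministic protocols, but in multi-hop networks we
prove it only for oblivious ones.

\section{The $(n,g)$-universal synchronizer}

Logarithms are in base $2$, and $[a,b)$ denotes an interval of integers. We
assume throughout that $n$ is sufficiently large, and we write
\[
L=\lceil\log n\rceil,\qquad \lambda=\log L,\qquad
w_0=\lfloor L/(1000\lambda)\rfloor .
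\]
A \emph{schedule} $\cS$ is a binary matrix with rows $0,1,2,\dots$ and one column
for each of $n$ \emph{stations}. We identify the column of station $v$ with its
support $S_v$. A \emph{pattern} is a nonempty set $X$ of stations with wake-up
times $\omega:X\to\Z$. Station $v\in X$ transmits in the slots $\omega(v)+S_v$,
and its \emph{age} in slot $t$ is $t-\omega(v)$. A slot is \emph{successful} if
exactly one station transmits in it. The first slot of the pattern is
$\min\omega$.

\begin{definition}
A schedule is an $(n,g)$-universal synchronizer if every pattern with $k$
stations, $1\le k\le n$, has a successful slot among its first $g(k)$ slots.
\end{definition}

The following is our main result. It is proved in Section~\ref{sec:bounds}.

\begin{theorem}\label{thm:main}
The least $G=G(n)$ for which there is an $(n,g)$-universal synchronizer with
$g(k)=Gk$ satisfies
\[
\Omega\!\left(\frac{\log^2n}{(\log\log n)^2\log\log\log n}\right)\le G(n)\le
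O\!\left(\frac{\log^2n\,\log^*n}{(\log\log n)^2}\right).
\]
\end{theorem}

Call a schedule \emph{fast} if every pattern with $k\le n^{1/10}$ stations has a
successful slot among its first $kL^2$ slots. For the lower bound it suffices to
consider fast schedules. Their covering property rests on a counting argument.

\begin{lemma}\label{lem:parity}
Let $T\le n^{1/10}$ and $T/L^6\le s\le T$ be positive integers. Let $H$ be a set
of at most $T$ rows, and let $R\subseteq H$ with $|R|\le s$. A sequence of $s$
distinct columns, each with at most $w_0$ ones in $H\setminus R$, is built one
column at a time. Suppose that at every step, whatever the earlier choices, at
least $n^{1/5}$ columns are admissible. Then two admissible sequences have the
same sum modulo $2$ on $H$ and share at most $s/2$ columns.
\end{lemma}
\begin{proof}
Keep exactly $N=\lceil n^{1/5}\rceil$ options at each step, so that there are
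$N^s$ sequences. A sum has at most $sw_0$ ones in $H\setminus R$. Hence there are
at most $2^s(eL^6)^{sw_0}\le n^{s/100}$ sums, and at least $N^sn^{-s/100}$
sequences have the same sum. Fix one of them. The number of sequences sharing
more than $s/2$ columns with it is at most
$2^ss^{s/2}N^{s/2}\le N^s(4n^{-1/10})^{s/2}<N^sn^{-s/100}$.\qed
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\cS$ be fast, let $L^6\le T\le n^{1/10}$, and let $R\subseteq[0,T)$ with
$|R|\le T/(4L^2)$. Then fewer than $n^{1/4}$ columns have at most $w_0$ ones in
$[0,T)\setminus R$.
\end{lemma}
\begin{proof}
Otherwise apply Lemma~\ref{lem:parity} to these columns, with $H=[0,T)$ and
$s=\lfloor T/(2L^2)\rfloor$. The symmetric difference of the two sequences is a
nonempty set of at most $T/L^2$ stations. Wake them all at time $0$. Every slot
in $[0,T)$ has an even number of transmitters, so $\cS$ is not fast.\qed
\end{proof}

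\begin{remark}\label{rem:weight}
Apply Lemma~\ref{lem:cover} with $R=[0,T/L^3)$ for $T=L^6,L^9,\dots$ up to
$n^{1/30}$. It shows that in a fast schedule all but $Ln^{1/4}$ stations transmit
$\Omega(L^2/\lambda^2)$ times at ages below $n^{1/30}$.
\end{remark}

\section{Applications of the bounds}

We use here the two halves of Theorem~\ref{thm:main} in their detailed forms,
Theorems~\ref{thm:lower} and~\ref{thm:upper} below.

\smallskip\noindent
{\bf Wake-up on a single channel.}
Consider a multiple access channel with local clocks and without collision
detection \cite{GPP}. The stations know $n$ and their own labels, but not $k$.
Until the first successful slot a station hears nothing, so its actions depend
only on its label and its age. Thus \emph{every} deterministic protocol is a
schedule, and Theorem~\ref{thm:main} gives the optimal worst-case delay per
contending station.

\smallskip\noindent
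{\bf The value of a global clock.}
With a global clock, De Marco and Kowalski \cite{DK} solve the same problem in
$O(k\log n\log\log n)$ slots for all $k$. By Theorem~\ref{thm:lower}, every
protocol with local clocks is slower than this, for some $k$, by a factor of at
least $\log n/(\log\log n)^{3+o(1)}$.

\smallskip\noindent
{\bf Wake-up in multi-hop networks.}
A radio network is an unknown strongly connected digraph on the $n$ stations. A
node wakes up when an adversary decides so, or after a slot in which exactly one
of its in-neighbours transmits. Time is counted from the first wake-up to the
last. Let every node follow its column in the synchronizer of
Theorem~\ref{thm:upper}.

We recall the standard analysis \cite{CD}. Let $u_0,\dots,u_d$ be a shortest path
from a first node to wake up to any other node. For $1\le j\le d$ let $X_j$ be
the set of nodes whose last out-neighbour on the path is $u_j$, and let
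$X_{d+1}=\{u_d\}$. Then $u_j\in X_{j+1}$. Let $t_j$ be the first time at which a
node of $X_j\cup\dots\cup X_{d+1}$ is awake. During $[t_j,t_{j+1})$ the node
$u_j$ sleeps and its awake in-neighbours are the awake nodes of $X_j$. Hence
$t_{j+1}-t_j\le g(|X_j|)$. Since $X_1,\dots,X_d$ are disjoint, a network with
in-degrees at most $\Delta$, $\Delta\ge4$, wakes up in time
\[
O\!\left(\frac{n\log n\log\Delta\,\log^*\Delta}{(\log\log\Delta)^2}\right).
\]
This improves the bound $O(n\log n\log\Delta/\log\log\Delta)$ of \cite{CD}.

\smallskip\noindent
{\bf Oblivious protocols on trees.}
Call a protocol \emph{oblivious} if the transmissions of a node depend only on
its label and its age, as in \cite{CGKR,CD} and above. Apply
Theorem~\ref{thm:lower} repeatedly to the stations not yet used, as long as at
least $n/2$ are left. We get disjoint patterns
$(X_1,\omega_1),\dots,(X_m,\omega_m)$ with at least $n/2$ stations in all. The
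$i$th has no success in its first $G'|X_i|$ slots, where
$G'=\Omega(L^2/(\lambda^2\log\lambda))$.

Let $r_i$ be an earliest station of $X_i$, and let $r_{m+1}$ be an unused
station. Join all nodes of $X_i$ to $r_{i+1}$ by undirected edges, and join the
remaining nodes to $r_{m+1}$. This is a tree. The adversary starts the first
pattern, and it starts the $i$th at the moment $r_i$ is woken by a neighbour.
While $r_{i+1}$ sleeps, its awake neighbours lie in $X_i$ and follow $\omega_i$.
So it wakes at least $G'|X_i|$ slots after $r_i$. Every oblivious protocol
therefore needs time $G'n/2$ on some tree.

\section{Bounds on the delay of an $(n,g)$-universal synchronizer}\label{sec:bounds}

We begin with the lower bound. Let $V$ be a set of at least $n^{1/2}$ stations,
each transmitting at least $E\ge1$ times at ages below $z$. Let $I$ be an
interval of $\ell=zL^5\le n^{1/10}$ slots, and put $\rho=5\lambda/E$. The
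procedure $\Jam(I)$ has two steps.
\begin{enumerate}
\item In each slot of $I$, independently, wake a Poisson number of \emph{random
jammers}, with mean $\rho$. Each is drawn uniformly from $V$.
\item For each slot of $I$ in which fewer than two of them transmit, take two
unused stations of $V$, called \emph{patches}. Wake them so that their first
transmission falls in that slot.
\end{enumerate}
Draws are counted with multiplicity. In our uses their expected total number is
at most $n^{1/10}$, so they are all distinct with probability $1-o(1)$.

\begin{lemma}\label{lem:jam}
$\Jam(I)$ produces at least two transmissions in every slot of $I$ and none
before $I$. In expectation it uses $\rho\ell$ random jammers and at most $4z$
patches.
\end{lemma}
\begin{proof}
Only the last claim needs a proof. In each slot of $I$ after the first $z$, the
number of random jammers that transmit is Poisson with mean at least
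$\rho E=5\lambda$. It is below two with probability at most
$(1+5\lambda)e^{-5\lambda}\le L^{-5}$. So at most $z+\ell/L^5=2z$ slots are
patched in expectation.\qed
\end{proof}

Remark~\ref{rem:weight} and Lemma~\ref{lem:jam} already yield
$G(n)=\Omega(L^2/\lambda^3)$, by the argument given below. To reach the right
power of $\lambda$ we need a stronger bound on the weight of the columns. We
prove it in the appendix.

\begin{lemma}\label{lem:window}
Let $\cS$ be fast and let $T$ be a power of $L$ with
$n^{1/20}\le T\le n^{1/10}$. Then fewer than $n^{9/10}$ stations transmit at most
$w=\lfloor L/(10^4\log\lambda)\rfloor$ times at ages in $[T/L^{55},T)$.
\end{lemma}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that every schedule has a pattern with some number
$k\le n^{1/10}$ of stations and no successful slot among its first
$ckL^2/(\lambda^2\log\lambda)$ slots.
\end{theorem}
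\begin{proof}
We may assume that $\cS$ is fast. Apply Lemma~\ref{lem:window} to the
$\Theta(L/\lambda)$ powers of $L^{55}$ between $n^{1/20}$ and $n^{1/11}$. All but
$Ln^{9/10}$ stations transmit at least $E$ times at ages below
$z=\lceil n^{1/11}\rceil$, for some $E=\Theta(L^2/(\lambda\log\lambda))$.

Run $\Jam([0,\ell))$ with these stations. It uses at most
$\rho\ell+4z\le2\rho\ell$ stations in expectation, so some outcome consists of
$k\le4\rho\ell$ distinct stations. Its first slot is at most $0$, and no slot
before $\ell$ is successful. Finally, $\ell\ge k/(4\rho)=kE/(20\lambda)$.\qed
\end{proof}

For the upper bound we use the probabilistic method. Let $A=10^6L$. For each
\emph{level} $i\ge256$ define
\[
\beta_i=\lfloor\sqrt i\rfloor,\qquad b_{256}=2A,\qquad b_{i+1}=\beta_ib_i,\qquad
G_i=\left\lceil\frac{2^{15}Ai\log^*i}{\log i}\right\rceil .
\]
Consider the sequence $2,4,16,65536,\dots$, in which $o$ is followed by $2^o$.
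Let $O_i$ be the set of its terms with $o+2\le\beta_i$, so $|O_i|\le\log^*i$. For
every station $v$, level $i$ and $o\in O_i$, put each age in $[ob_i,(o+2)b_i)$
into $S_v$ independently with probability $A/b_i$. No other age is used. These
intervals are disjoint, those of level $i$ lie in $[2b_i,b_{i+1})$, and each
contributes $2A$ transmissions in expectation.

\begin{lemma}\label{lem:union}
Some outcome has the following property. Take any pattern with $k$ stations and
wake-up times in $[0,n^2)$, and any union $Z\subseteq[0,n^2)$ of at most $k$
intervals. If the expected number of successful slots in $Z$, over the random
schedule, is at least $100kL$, then $Z$ contains a successful slot.
\end{lemma}
\begin{proof}
For a fixed pattern, different slots depend on different coins. Hence $Z$ has no
successful slot with probability at most $e^{-100kL}$. For each $k$ there are at
most $n^{7k}$ choices of the pattern and of $Z$, and
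$\sum_{k\ge1}n^{7k}e^{-100kL}<1$.\qed
\end{proof}

\begin{theorem}\label{thm:upper}
There is an $(n,g)$-universal synchronizer such that $g(k)/k$ is nondecreasing
and, for $k\ge4$,
\[
g(k)=O\!\left(\frac{k\log n\log k\,\log^*k}{(\log\log k)^2}\right).
\]
\end{theorem}
\begin{proof}
Take the schedule of Lemma~\ref{lem:union}. Let $i(k)$ be the least level $i$
with $G_ik<16b_{i+1}$, and let $g(k)=G_{i(k)}k$. The sequence $G_i$ is
nondecreasing, and $b_{i+1}/G_i=2^{\Omega(i\log i)}$ for large $i$. Hence
$i(k)=O(\log k/\log\log k)$, and $g$ has the stated properties. In particular
$g(n)<n^2$.

Suppose that a pattern with $k_0$ stations and first slot $0$ has no success in
$[0,Gk_0)$, where $G=G_{i(k_0)}$. Let $k\le k_0$ be the least positive integer
such that at most $k$ stations wake before $T=Gk$. By minimality, at least $t/G$
stations wake before $t$ whenever $0<t\le T$. Keep only the $k$ stations that
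wake before $T$.

Let $i$ be the level with $16b_i\le T<16b_{i+1}$. Then $i\le i(k_0)$, so
$G\ge G_i$. Put $b=b_i$, $\mu=b/G$ and $m=\min\{\lfloor T/b\rfloor,\beta_i\}$.
Let $n_j$ be the number of stations that wake in the block $[jb,(j+1)b)$. We have
\[
m\ge16,\qquad n_0\ge\mu,\qquad k\le16m\mu .
\]
We look for a success in the blocks $0,\dots,m-1$, where no level above $i$ is in
use. Such a block $j$ is \emph{marked} if $j=0$ or $n_j\ge256\mu$. There are at
most $1+m/16\le m/8$ marked blocks. A block $j$ with $1\le j<m$ is \emph{quiet}
if neither $j-1$ nor $j$ is marked. Define
\[
\alpha(j)=\sum_{o\in O_i}n_{j-o-1}.
\]
The stations counted by $\alpha(j)$ transmit with probability $A/b$ in every slot
of block $j$. Any station that can transmit in block $j$ at level $i$ is counted
by $\alpha(j-1)$, $\alpha(j)$ or $\alpha(j+1)$. Any station that can transmit
there at a lower level woke in block $j-1$ or $j$.

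\smallskip\noindent
{\em Claim 1. A quiet block $j$ has at least $A\alpha(j)/8$ successful slots in
expectation.}

Let $f$ be the sum of the transmission probabilities in a slot. They are at most
$1/2$, so the slot is successful with probability at least $f4^{-f}$. Level $i$
contributes to $f$ at least $\alpha(j)A/b$ and at most
$kA/b\le16\beta_iA/G_i\le i^{-1/4}$. Over the whole block, the lower levels
contribute at most $512\mu\cdot2Ai\log^*i\le(b\log i)/32$. So
$f\le1+(\log i)/16$ in at least half of the slots. In such a slot,
$f4^{-f}\ge f/4$ if $f\le1$, and $f4^{-f}\ge i^{-1/8}/4$ otherwise. Both
quantities are at least $\alpha(j)A/(4b)$, and the claim follows.

\smallskip\noindent
{\em Claim 2. If $j$ is quiet and $\alpha(j)\ge\mu$, then $\alpha(j-1)$ or
$\alpha(j+1)$ exceeds $256\alpha(j)$.}

Otherwise the number $k'$ of stations that can transmit in block $j$ is at most
$512\mu+513\alpha(j)\le1025\alpha(j)$. By Claim 1 the block has at least $100k'L$
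successful slots in expectation. Lemma~\ref{lem:union}, applied to these $k'$
stations alone, gives a successful slot, a contradiction.

\smallskip
Now let $j$ be marked, and let its \emph{gap} $h$ be the distance to the next
marked block, or to $m$ if there is none. Suppose that $h\ge5$, and let $o$ be
the largest element of $O_i$ with $2o<h$. Then $h\le2^{o+1}$. Indeed, either
$2^o\in O_i$, or $h\le\beta_i<2^o+2$. The blocks $j+2,\dots,j+2o$ are quiet, and
the middle one has $\alpha(j+o+1)\ge n_j\ge\mu$. Starting from it, apply Claim 2
$o-1$ times. We reach a quiet block $j'$ in this gap with
\[
\alpha(j')\ge256^{o-1}\mu\ge32\cdot2^{o+1}\mu\ge32h\mu .
\]
The gaps sum to $m$, and those with $h\le4$ sum to at most $m/2$. Thus the sum of
$\alpha$ over the quiet blocks is at least $16m\mu\ge k$. Every marked block
contains a wake-up, so the quiet blocks form at most $k$ intervals. By Claim 1
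they have at least $Ak/8\ge100kL$ successful slots in expectation.
Lemma~\ref{lem:union} again gives a contradiction.\qed
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove
Theorem~\ref{thm:main}.

\newpage
\centerline{\bf\large APPENDIX}
\appendix

\section{The proof of Lemma~\ref{lem:window}}

Assume that the lemma fails for $T$. We build a pattern with fewer than $T/L^2$
stations and no successful slot before $T$. Put
\[
M=L^{50},\quad M_0=L^{47},\quad \ell=T/M,\quad z=\ell/L^5,\quad
r=\lfloor L/\lambda^{10}\rfloor,\quad \kappa=\lambda^{-20}.
\]
By the assumption and Remark~\ref{rem:weight}, there is a set $V$ of at least
$n^{9/10}/2$ stations that transmit at most $w$ times at ages in $[z,T)$ and at
least $L^2/\lambda^3$ times at ages below $z$. We use $\Jam$ with this $V$ and
with $\rho=5\lambda^4/L^2$. Both ages and slots are divided into the blocks
$B_j=[j\ell,(j+1)\ell)$. Throughout, $Y$ is a random set that contains each
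integer independently with probability $\kappa$.

The plan is as follows. We cannot afford to jam all blocks, but we can afford
those near $Y$. The jammers then make scattered transmissions in other blocks. We
collide with these by means of further stations, each of which hits about $r$ of
them and has almost all of its other transmissions inside the jammed blocks.
Lemma~\ref{lem:parity} cancels what remains.

\subsection{Two facts on fractional covers}

A \emph{weighted system} $x$ on a finite set $\Omega$ is a finite collection of
objects $c$, each with a set $P_c\subseteq\Omega$ of size at most $r$ and a
weight $x_c\ge0$. Let $\|x\|$ be the total weight, and let $x(J)$ be the weight
of the objects with $J\subseteq P_c$. We write $x(t)$ for $x(\{t\})$, and we say
that $x$ \emph{covers} $t$ if $x(t)\ge1$. The system is \emph{$Q$-spread} if
$x(J)\le Q^{1-|J|}x(t)$ whenever $t\in J$. Nonnegative combinations of $Q$-spread
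systems are $Q$-spread.

\begin{lemma}\label{lem:thin}
Let $x$ be $Q$-spread, and let $D$ contain each element of $\Omega$ independently
with probability $\delta\ge r/Q$. Put $x'_c=2\delta^{1-|P_c|}x_c$ if
$P_c\subseteq D$, and $x'_c=0$ otherwise. Then $\E\|x'\|=2\delta\|x\|$. If $x$
covers $t$, then, given $t\in D$, the system $x'$ fails to cover $t$ with
probability at most $8r/(\delta Q)$.
\end{lemma}
\begin{proof}
The first claim is immediate. The variables
$\xi_u=\mathbf 1[u\in D]/\delta-1$ are independent, with mean $0$ and variance at
most $1/\delta$. Given $t\in D$,
\[
x'(t)/2=\sum_{c:\,t\in P_c}x_c\prod_{u\in P_c\setminus\{t\}}(1+\xi_u)
=\sum_{J\ni t}x(J)\prod_{u\in J\setminus\{t\}}\xi_u .
\]
This has mean $x(t)$. The terms are orthogonal, so its variance is at most
\[
x(t)\sum_{J\ni t,\,|J|\ge2}(\delta Q)^{1-|J|}x(J)
\le x(t)^2\left(\Bigl(1+\frac1{\delta Q}\Bigr)^r-1\right)
\le\frac{2r\,x(t)^2}{\delta Q}.
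\]
Now apply Chebyshev's inequality.\qed
\end{proof}

A \emph{start} is a station together with a wake-up time.

\begin{lemma}\label{lem:round}
Let $D\subseteq H\subseteq[0,T)$, and let $F$ be a set of at most $T$ stations.
Consider weighted starts, each transmitting in at most $w_0$ slots of $H$, of
total weight at most $k_0\le T/L^2$. Suppose that each station has weight at most
$n^{-1/3}$ in all, and that in each slot of $D$ the transmitting starts have
weight at least $1$. Then there are $O(k_0\lambda+T/L^3)$ of these starts, with
distinct stations outside $F$, that transmit an even number of times in every
slot of $H$ and at least twice in every slot of $D$.
\end{lemma}
\begin{proof}
Let $N=n^{1/3}$. Each station independently picks at most one of its starts, each
with probability $N$ times its weight. By the Chernoff and Markov inequalities,
in some outcome at most $2Nk_0$ starts are picked, and at least $N/2$ of them
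transmit in each slot of $D$. We regard the picked starts as columns on $H$.

We proceed in rounds. A round applies Lemma~\ref{lem:parity}, with $R=\emptyset$,
to unused columns outside $F$, and selects the symmetric difference of the two
sequences. These at most $2s$ columns have even sum on $H$, and they include at
least half of the first sequence. Only $O(T)$ columns are ever excluded. Let $U$
be the set of slots of $D$ that are not yet hit at the beginning of the round.

If $|U|\ge T/L^4$, take $s=T/L^6$. At any step, the set $U'$ of slots of $U$
missed by the previous columns of the sequence has size at least
$|U|-sw_0\ge|U|/2$. The picked columns have at least $N|U'|/2$ ones in $U'$.
Those with fewer than $|U'|/(8k_0)$ ones there account for at most $N|U'|/4$. So
at least $N/(4w_0)$ columns have at least $|U|/(16k_0)$ ones in $U'$, and we
declare admissible those that are not excluded. The round hits at least
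$s|U|/(32k_0)$ slots of $U$. There are thus $O(1+k_0\lambda/s)$ such rounds.

If $0<|U|<T/L^4$, take $s=T/L^4$. Assign the $s$ positions of the sequence to the
slots of $U$, at most $2s/|U|$ to each slot. A column is admissible at a position
if it is not excluded and hits the assigned slot. The round hits at least a
quarter of $U$, so there are $O(L)$ such rounds.

At the end every slot of $D$ is hit, and by parity it is hit at least twice.\qed
\end{proof}

\subsection{Hiding stations in a random set of blocks}

Let $m_v(j)=|S_v\cap B_j|$. For $v\in V$ we have $\sum_{1\le j<M}m_v(j)\le w$, so
at most $w/\lambda^2$ indices $j\in[1,M)$ have $m_v(j)>\lambda^2$. There are at
most $(M+1)^{w/\lambda^2}=n^{o(1)}$ possibilities for the set of these indices.
Fix $V_1\subseteq V$, of size at least $n^{9/10-o(1)}$, on which it is the same
set $C_1$.

For $v\in V_1$ let $K_v=\{j\in[1,M):m_v(j)>0\}$. Let $\varphi(Y)$ be the fraction
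of $v\in V_1$ with $K_v\subseteq Y$. The set $Y\cup K_u$ is distributed as $Y$
conditioned on $K_u\subseteq Y$, an event of probability at least $\kappa^w$.
Hence, for a uniformly random $u\in V_1$,
\[
\Pr[\varphi(Y\cup K_u)<\kappa^w/2]\le
\kappa^{-w}\,\E\bigl[\varphi(Y)\,\mathbf 1[\varphi(Y)<\kappa^w/2]\bigr]\le1/2 .
\]
Fix a $u$ for which this bound holds, and put $C=\{0\}\cup C_1\cup K_u$, so that
$|C|\le L$. The number of \emph{exposed} transmissions of $v\in V_1$ is
\[
e(v,Y)=\sum_{j\in[0,M)\setminus(Y\cup C)}m_v(j).
\]
Let $V^0(Y)$ and $V^+(Y)$ be the sets of $v\in V_1$ with $e(v,Y)=0$ and
$e(v,Y)\le w_0$, respectively. Since $\kappa^w\ge n^{-1/100}$, we have shown that
\begin{equation}\label{eq:hidden}
\Pr[\,|V^0(Y)|\ge n^{4/5}\,]\ge1/2 .
\end{equation}

Next we look for transmissions whose positions vary enough from station to
station that they can be aimed at prescribed slots.

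\begin{definition}
Let $\tau\subseteq[0,M_0)$ with $|\tau|\le r$. A set $W\subseteq V_1$
\emph{carries $\tau$ with strength $\gamma$} if there is a random pair $(v,P)$,
with $v\in V_1$, $P\subseteq S_v$, and $v\in W$ whenever $P\ne\emptyset$, such
that
\begin{itemize}
\item[(a)] $P$ consists of at most one point from each $B_j$, $j\in\tau$, and it
meets each of these blocks with probability at least $\gamma$;
\item[(b)] $\sum_{h\in\Z}\Pr[J+h\subseteq P]\le L^{-92(|J|-1)}$ for all finite
$J\subseteq\Z$ with $|J|\ge2$;
\item[(c)] no station has probability greater than $n^{-3/5}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:carry}
Let $W\subseteq V_1$ with $|W|\ge n^{4/5}$. There is a random set $\tau^*$, all
of whose values are carried by $W$ with strength $1/2$, such that
\begin{equation}\label{eq:tau}
\E|\tau^*|\ge r/2,\qquad \Pr[J\subseteq\tau^*]\le L^{-43|J|}\quad\mbox{for all }J.
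\end{equation}
\end{lemma}
\begin{proof}
Let $T_0=M_0\ell$ and $\eta=2^{-L/\lambda^2}$. Call $R\subseteq[0,T_0)$
\emph{thin} if $|R|\le3T_0/L^3$. Start with $W'=W$ and $P_v=S_v\cap[z,T_0)$, and
say that $R$ \emph{captures} $v$ if $|P_v\cap R|\ge|P_v|/100$. As long as some
thin $R$ captures at least an $\eta$ fraction of $W'$, keep only the captured
stations and delete $R$ from their sets $P_v$.

During the first $100\lceil\lambda\rceil$ steps, $W'$ retains at least
$n^{4/5-o(1)}$ stations. After that many steps all the $P_v$ would be empty. The
stations of $W'$ would then have all their transmissions before age $T_0$ in a
common set of size $z+O(\lambda T_0/L^3)\le T_0/(4L^2)$, contrary to
Lemma~\ref{lem:cover}. So the process stops earlier. Now remove the stations with
$P_v=\emptyset$. Every set captures them, so they form less than an $\eta$
fraction. We are left with $|W'|\ge n^{7/10}$, and each thin set captures at most
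a $2\eta$ fraction of $W'$.

Choose $v\in W'$ uniformly, and then $p_1,\dots,p_r\in P_v$ uniformly and
independently. Let $q=L^{100}$, which divides $\ell$. Let $\tau_i$ be the index
of the block of $p_i$, let $c_i=p_i\bmod q$, and write
$\bar\tau=(\tau_1,\dots,\tau_r)$. Call $i$ \emph{bad} if one of the following
holds:
\begin{itemize}
\item[(i)] $\tau_i\in\{\tau_1,\dots,\tau_{i-1}\}$;
\item[(ii)] given $\tau_1,\dots,\tau_{i-1}$, the value taken by $\tau_i$ has
probability above $L^3/M_0$;
\item[(iii)] given $\bar\tau,c_1,\dots,c_{i-1}$, the value taken by $c_i$ has
probability above $L^3/q$.
\end{itemize}
Once the pairs $(\tau_j,c_j)$, $j\ne i$, are fixed, each rule applies to at most
$T_0/L^3$ values of $p_i$. So the values that make $i$ bad form a thin set. At
most $(M_0q)^r=o(1/\eta)$ thin sets arise in this way, and with probability
$1-o(1)$ none of them captures $v$. Given $v$, the point $p_i$ is independent of
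the others. Therefore $\Pr[i\mbox{ is bad}]\le1/100+o(1)$.

Call $i$ \emph{useful} if $\Pr[i\mbox{ is bad}\mid\bar\tau]\le1/2$. By Markov's
inequality this has probability at least $9/10$. It excludes (i) and (ii), which
depend only on $\bar\tau$. Let $\tau^*=\{\tau_i:i\mbox{ is useful}\}$, except
that $\tau^*=\emptyset$ if the value of $\bar\tau$ has probability below $\eta$.
The exception has probability at most $\eta M_0^r=o(1)$, so $\E|\tau^*|\ge r/2$.
Assigning indices to the elements of $J$ and using the failure of (ii), we get
$\Pr[J\subseteq\tau^*]\le(rL^3/M_0)^{|J|}\le L^{-43|J|}$.

The empty set is trivially carried. For any other value of $\tau^*$, condition on
a value of $\bar\tau$ that produces it, and let $P$ consist of the $p_i$ with $i$
useful and not bad. Then (a) holds with $\gamma=1/2$, and (c) holds because
$1/(\eta|W'|)\le n^{-3/5}$. For (b), assign distinct indices to the elements of
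$J$, in at most $r^{|J|}$ ways. In any outcome, an assignment is realized by at
most one $h$. Each of the $q$ residues of $h$ prescribes the residues $c_i$ of
the assigned indices. By the failure of (iii), the sum in (b) is at most
$q(rL^3/q)^{|J|}\le L^{100-96|J|}\le L^{-92(|J|-1)}$.\qed
\end{proof}

If we apply this lemma to $V^0(Y)$, the law of $\tau^*$ depends on $Y$. We remove
the dependence by allowing a few exposed transmissions. We use Talagrand's
inequality \cite[Theorem 4.1.1]{Tal} in the following form. \emph{Let
$\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose
that for each $y'\in\mathcal B$ there is a vector $a\ge0$ with $\|a\|_2\le1$ such
that $\sum_{j:\,y_j\ne y'_j}a_j\ge d\ge0$ for all $y\in\mathcal A$. Then
$\Pr[\mathcal A]\Pr[\mathcal B]\le e^{-d^2/4}$.}

\begin{lemma}\label{lem:good}
There is a random set $\tau^*$, whose law is fixed and satisfies (\ref{eq:tau}),
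such that with probability $1-o(1)$ the set $Y$ is \emph{good}: for every
$\sigma\in[1,M)$, every value of $\tau^*$ is carried by $V^+(Y-\sigma)$ with
strength $1/4$.
\end{lemma}
\begin{proof}
For a set $\tau$, let $\mathcal B_\tau$ be the event that $V^0(Y)$ carries $\tau$
with strength $1/2$. Let $\mathcal A_\tau$ be the event that $V^+(Y)$ does not
carry $\tau$ with strength $1/4$. Both depend only on $Y\cap[0,M)$.

Take $Y'\in\mathcal B_\tau$, with its random pair $(v,P)$. For
$j\in[0,M)\setminus C$ put $a_j=\E[m_v(j)\mathbf 1[P\ne\emptyset]]$, and put
$a_j=0$ on $C$. Then $a$ vanishes outside $Y'$. Also $a_j\le\lambda^2$ and
$\sum_ja_j\le L$, so $\|a\|_2\le\lambda\sqrt L$. Let $Y\in\mathcal A_\tau$. The
event that $P\ne\emptyset$ and $e(v,Y)>w_0$ has probability above $1/4$.
Otherwise, replacing $P$ by $\emptyset$ on this event would show that $V^+(Y)$
carries $\tau$ with strength $1/4$. Hence $\sum_{j\in Y'\setminus Y}a_j\ge w_0/4$,
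and Talagrand's inequality gives
\[
\Pr[\mathcal A_\tau]\Pr[\mathcal B_\tau]\le e^{-\Omega(L/\lambda^4)} .
\]
There are at most $K=(M+1)^r=2^{O(L/\lambda^9)}$ sets $\tau$. Call $\tau$
\emph{frequent} if $\Pr[\mathcal B_\tau]\ge1/(4K)$. By (\ref{eq:hidden}) and the
union bound, there is a $Y'$ with $|V^0(Y')|\ge n^{4/5}$ that lies in
$\mathcal B_\tau$ only for frequent $\tau$. Obtain $\tau^*$ from
Lemma~\ref{lem:carry} with $W=V^0(Y')$. All its values are frequent. Since
$Y-\sigma$ has the same law as $Y$, the probability that $Y$ is not good is at
most $4K^2Me^{-\Omega(L/\lambda^4)}=o(1)$.\qed
\end{proof}

\subsection{A pattern without successful slots}

\noindent
{\bf Covering the blocks.}
Put each $\sigma\in[1,M)$ into a set $\Sigma$ independently with probability
$L^{-5}$. For $j\in[M_0,M)$, the sum
$\sum_{\sigma\in\Sigma}\Pr[j\in\tau^*+\sigma]$ has independent terms of size at
most $L^{-43}$, and its mean is $L^{-5}\E|\tau^*|\ge r/(2L^5)$. By the Chernoff
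bound we can fix $\Sigma$ so that $|\Sigma|\le2M/L^5$ and all these sums are at
least $r/(4L^5)$.

Define a weighted system $x$ on $[M_0,M)$. Its objects are the pairs
$(\tau,\sigma)$, where $\tau$ is a value of $\tau^*$ and $\sigma\in\Sigma$. Such
an object has the set $(\tau+\sigma)\cap[M_0,M)$ and the weight
$(4L^5/r)\Pr[\tau^*=\tau]$. Then $x$ covers all of $[M_0,M)$, and
$\|x\|\le8M/r$. At most $M_0$ shifts contribute to a given $x(J)$, so for
$|J|\ge2$ we have $x(J)\le4L^5M_0L^{-43|J|}\le L^{-30(|J|-1)}$. Thus $x$ is
$L^{30}$-spread. It does not depend on $Y$.

\smallskip\noindent
{\bf Covering the slots.}
For a good $Y$ and an object $(\tau,\sigma)$ we define a weighted system
$y_{\tau,\sigma}$ on the slots of the blocks $B_j$,
$j\in(\tau+\sigma)\cap[M_0,M)$. Take a pair $(v,P)$ by which $V^+(Y-\sigma)$
carries $\tau$ with strength $1/4$, and an independent uniform integer $h$ with
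$|h|<\ell$. Each outcome is an object, with weight $8\ell$ times its probability.
Its set is the part of $P+\sigma\ell+h$ inside these blocks, and we discard it if
the set is empty. The object stands for the start $(v,\sigma\ell+h)$, which
transmits in every slot of the set.

If $P$ meets $B_j$, then a given slot of $B_{j+\sigma}$ lies in $P+\sigma\ell+h$
for some $h$. So, by (a), $y_{\tau,\sigma}$ covers every slot of its blocks. By
(b), $y_{\tau,\sigma}(J)\le8L^{-92(|J|-1)}$ for $|J|\ge2$, so the system is
$L^{90}$-spread. Its total weight is at most $8\ell$, and by (c) each station has
weight at most $8\ell n^{-3/5}$.

\smallskip\noindent
{\bf The jammers.}
Let
\[
F_0=[0,M_0)\cup\{M-1\}\cup(C+\Sigma+\{-1,0,1\}),\qquad\mbox{so }|F_0|\le2M/L^3 .
\]
For each of the four sets $F_0$, $Y-1$, $Y$, $Y+1$, and each $j\in[0,M)$ in it,
run $\Jam(B_j)$ with fresh randomness. By Lemma~\ref{lem:jam}, the expected
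number of stations used is $O(\kappa\rho T)=O(T/(L^2\lambda^{16}))$. Let $H$ be
the set of slots of $[0,T)$ outside the jammed blocks. Let $D$ be the set of
slots of $H$ in which a random jammer or a patch transmits.

Every start of $y_{\tau,\sigma}$ has a positive wake-up time. Its transmissions
at ages in $B_j$ fall in the blocks $j+\sigma-1$, $j+\sigma$, $j+\sigma+1$. If
$j\in(Y-\sigma)\cup C$, these blocks are disjoint from $H$. Hence the start
transmits in at most $w_0$ slots of $H$.

We now classify the slots of $D$. Transmissions at ages $T$ or more do not
contribute, since every wake-up time exceeds $-z$ and $B_{M-1}$ is jammed. Those
at ages below $z$ can reach $H$ only within $z$ slots after the end of a block,
which accounts for at most $Mz=T/L^5$ slots. The patches, and the random jammers
of $F_0$, make at most $w(16Mz+\rho\ell|F_0|)=O(T/L^3)$ transmissions at ages in
$[z,T)$ in expectation. Call all these slots of $D$ \emph{stray}.

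The other transmissions are divided into \emph{layers} $(i,i',a,o)$, where
$i\in\{-1,0,1\}$, $i'\in\{0,1\}$, $1\le a\le w$ and $0\le o<M$. Consider a random
jammer of $Y+i$ and its $a$th transmission at an age in $[z,T)$. We put the slot
of this transmission in the layer if the age lies in $B_o$ and the slot lies
$o+i'$ blocks after the block in which the jammer woke.

Fix a layer, let $d=i+o+i'$, and let $\Omega$ be the union of the blocks $B_j$
with $j\in(Y+d)\cap[M_0,M)$. The slots of the layer that belong to $D$ lie in
$\Omega$, and we restrict the layer to $\Omega$. Let $\theta_{a,o}$ be the
fraction of $V$ whose $a$th transmission in $[z,T)$ lies in $B_o$. Given $Y$, the
numbers of draws of the different starts are independent Poisson variables, and
each start contributes to at most one slot of the layer. So the slots of $\Omega$
belong to the layer independently, each with probability at most
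$\rho\theta_{a,o}$. Using extra coins, enlarge the layer so that this probability
is exactly
\[
\delta=\rho\max\{\theta_{a,o},1/M\}\ge L^{-52}.
\]
Since $\sum_o\theta_{a,o}\le1$, the sum of $\delta$ over all layers is at most
$12\rho w$.

\smallskip\noindent
{\bf A fractional cover of $D$.}
For each layer we apply Lemma~\ref{lem:thin} twice. First apply it to $x$ and the
random set $(Y+d)\cap[M_0,M)$, of density $\kappa$, to get $x'$. If $Y$ is good,
then $y=\sum x'_{\tau,\sigma}\,y_{\tau,\sigma}$ is an $L^{90}$-spread system on
$\Omega$, and it covers every slot of every block covered by $x'$. Given such a
$Y$, apply the lemma to $y$ and the layer, to get $y'$.

In the expectations below, outcomes in which $Y$ is not good contribute zero. We
have
\[
\E\|y'\|\le2\delta\cdot8\ell\cdot2\kappa\|x\|\le256\,\delta\kappa T/r .
\]
The expected number of slots of the layer that $y'$ does not cover is at most
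\[
\delta T\left(\frac{8r}{\kappa L^{30}}+\frac{8r}{\delta L^{90}}\right)
\le\frac{\delta T}{L^{20}} .
\]
Add up the systems $y'$ of all layers. In expectation, the total weight is
$O(\rho w\kappa T/r)=O(T/(L^2\lambda^6))$, and $O(T/L^3)$ slots of $D$ are stray
or uncovered. Each such slot $t$ lies in a block with index in $[M_0,M)$, so some
$y_{\tau,\sigma}$ covers it. Add the objects of that system whose sets contain
$t$, scaled down to total weight $1$. Now all of $D$ is covered.

By Markov's inequality we can fix an outcome in which $Y$ is good, the jammers
and patches are distinct and $O(T/(L^2\lambda^{16}))$ in number, and the total
weight is $O(T/(L^2\lambda^6))$. There are $6wM$ layers, and
$(\kappa\delta)^{-r}\le L^{53r}=n^{o(1)}$. Hence the weight of any one station is
at most
\[
\bigl(6wM\cdot4L^{53r}\|x\|+T\bigr)\cdot8\ell n^{-3/5}\le n^{-1/3}.
\]

\smallskip\noindent
{\bf Conclusion.}
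Apply Lemma~\ref{lem:round}, with $F$ the set of jammers and patches, and add the
resulting $O(T/(L^2\lambda^5))$ starts to them. We obtain a pattern with
$k<T/L^2$ stations. Its first slot is at most $0$, because $B_0$ is jammed.
Nobody transmits before slot $0$. Every slot of a jammed block, and every slot of
$D$, has at least two transmitters. Every slot of $H\setminus D$ has an even
number of transmitters. So none of the first $kL^2$ slots is successful, although
$\cS$ is fast. This contradiction proves Lemma~\ref{lem:window}.\qed

\end{document}
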